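\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[totalwidth=14cm,totalheight=20.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\Hit}{\mathrm{Hit}_3(S)}
\newcommand{\QHit}{\mathrm{QHit}_3^{\C}(S)}
\newcommand{\QC}{Q_3^{\C}(S)}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ree}{\mathrm{Re}}
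\newcommand{\Ima}{\mathrm{Im}}
\newcommand{\topic}[1]{\medskip\noindent\underline{\emph{#1}}\par\nopagebreak\smallskip\noindent}

\title[The range of the parameterization of quasi-Hitchin representations]{Complex Lagrangian minimal surfaces, opers and the range of the parameterization of $\SL(3,\C)$-quasi-Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rungi and Tamburelli parameterized the quasi-Hitchin representations into $\SL(3,\C)$ close to the Fuchsian locus by pairs of holomorphic cubic differentials. We enlarge this parameterization and prove that it cannot be made global. In each plane spanned by a cubic differential and its conjugate, we find the largest star-shaped domain to which the holonomy map continues. In particular the map does not extend to all pairs, which answers a question of El Emam and Sagman. The parameterization reaches the almost $\R$-Fuchsian representations in $\SU(2,1)$ up to a turning point, and in every genus it folds inside the quasi-Hitchin space. Finally, we show that the Labourie--Loftin map from the Hitchin component to Teichm\"uller space has no holomorphic extension to the quasi-Hitchin space.
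\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\noindent Let $S$ be a closed oriented surface of genus at least $2$, let $\bar S$ be the same surface with the opposite orientation, and let $\Gamma=\pi_1(S)$. Bers' theorem (\cite{Ber60}) identifies the whole space of quasi-Fuchsian representations with $\Teich(S)\times\Teich(\bar S)$. For $\SL(3,\C)$, the role of quasi-Fuchsian space is played by the \emph{quasi-Hitchin space} $\QHit$, the connected component of the Borel Anosov representations that contains the Hitchin component $\Hit$. The role of Teichm\"uller space is played by the bundle $Q_3(S)\to\Teich(S)$ of holomorphic cubic differentials, which parameterizes $\Hit$ by work of Labourie and Loftin (\cite{Lab07,Lof01}). We write the points of
\[
\QC:=Q_3(S)\times Q_3(\bar S)
\]
as $(X,q;Y,p)$. The \emph{Hitchin locus} consists of the points $(X,q;\bar X,\bar q)$, and the \emph{Fuchsian locus} of those among them with $q=0$.

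Rungi and Tamburelli attach to every point near the Fuchsian locus an equivariant complex Lagrangian minimal surface in the bi-complex hyperbolic plane $\CH^2_\tau$. Their main result (\cite[Theorem C and Section 5.4]{RT24}) is that the holonomy map $\hol$ is a biholomorphism from a neighborhood of the Fuchsian locus onto an open subset of $\QHit$, which thereby acquires a bi-complex structure. The full analogue of Bers' theorem would say that this parameterization covers all of $\QHit$. This paper has two aims: to enlarge the domain of the parameterization, and to prove that the full analogue is false.

\topic{Continuation of the holonomy map}%
The points $(X,tq;\bar X,-t\bar q)$, $t\geq0$, correspond to minimal Lagrangian surfaces in $\CH^2$. For $q\neq0$, Huang, Loftin and Lucia (\cite{HLL13}) followed these surfaces from $t=0$ up to a finite value $T(X,q)$, at which the Gauss equation degenerates. We set $T(X,0)=\infty$ and
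\[
\Sigma:=\big\{(X,\alpha q;\bar X,\beta\bar q)\ \big|\ (X,q)\in Q_3(S),\ \alpha,\beta\in\C,\ \alpha\beta\notin(-\infty,-T(X,q)^2]\big\}.
\]
This set contains the Hitchin locus.

\begin{maintheorem}\label{thm:A}
Every point of $\Sigma$ is the embedding data of an equivariant complex Lagrangian minimal surface. The map $\hol$ continues holomorphically to a neighborhood of $\Sigma$, and it is a local biholomorphism at each point of $\Sigma$ with irreducible holonomy. The slit is optimal: if $q\neq0$ and $\alpha\beta=-T(X,q)^2$, then $\hol$ cannot be continued holomorphically along the closed segment $(X,s\alpha q;\bar X,s\beta\bar q)$, $s\in[0,1]$. In particular, $\hol$ has no holomorphic extension to $\QC$.
\end{maintheorem}

\topic{Almost $\R$-Fuchsian representations}%
We normalize the holomorphic sectional curvature of $\CH^2$ to be $-4$. An equivariant minimal Lagrangian surface, or its holonomy, is called \emph{almost $\R$-Fuchsian} if its geodesics have curvature less than $1$ in $\CH^2$. Let $\mathcal A\subset\Sigma$ be the set of points $(X,q;\bar X,-\bar q)$ with $T(X,q)>1$ whose surface is almost $\R$-Fuchsian.

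\begin{maintheorem}\label{thm:B}
The map $\hol$ is a biholomorphism from a connected open set containing the Hitchin locus and $\mathcal A$ onto an open subset of $\QHit$.
\end{maintheorem}

\noindent One might hope that the turning point $T$ is reached only after the holonomy has stopped being Anosov. This is not the case.

\begin{maintheorem}\label{thm:C}
In every genus there is a real analytic path of almost $\R$-Fuchsian representations, issuing from the Fuchsian locus, which contains distinct representations with the same data in $\QC$. The bi-complex structure of \cite{RT24} does not extend holomorphically to the irreducible locus of $\QHit$.
\end{maintheorem}

\topic{Opers and the global problem}%
After Theorem \ref{thm:C}, there could still be a holomorphic map $\QHit\to\QC$, no longer injective, that assigns embedding data to every quasi-Hitchin representation. Our last and main result excludes even this.

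\begin{maintheorem}\label{thm:D}
The Labourie--Loftin map $\Hit\to\Teich(S)$ has no holomorphic extension to $\QHit$. In particular, neither does $\hol^{-1}$. Moreover, for every $X\in\Teich(S)$ there is a path $(\rho_\theta)_{\theta\in[0,1]}$ in $\QHit$, starting at the Fuchsian representation of $X$, with the following property. For $\theta<1$, $\rho_\theta$ is the holonomy of a continuous family of complex Lagrangian minimal surfaces with data $(X,q_\theta;Y_\theta,0)$, and as $\theta\to1$ the differentials $q_\theta$ converge while $Y_\theta$ leaves every compact subset of $\Teich(\bar S)$.
\end{maintheorem}

\noindent The surfaces with $p=0$ have the holonomy of an oper on $X$, and $Y$ is recorded by the underlying projective structure, a point of the Bers slice of $X$. We show that at a cusp on the boundary of this slice, a small cubic differential turns the accidental parabolic into a loxodromic element and makes the representation Anosov. One can therefore leave the Bers slice without leaving $\QHit$.

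\topic{Comparison with other work}%
The closest results are due to El Emam and Sagman. Independently of \cite{RT24}, they constructed $\hol$ on an open set containing the Hitchin locus and the loci $p=0$ and $q=0$ (\cite{ES24}). They later proved local biholomorphicity statements for all groups of rank two and identified the holonomies along the last two loci with opers (\cite{ES25}). They asked whether $\hol$ extends to $\QC$, and gave evidence against it by showing that the solutions of the Gauss equation admit no global holomorphic selection (\cite[Theorem C]{ES24}). Theorem \ref{thm:A} settles the question. A rank one relative of Theorem \ref{thm:B} is in \cite{ES26}. Almost $\R$-Fuchsian representations were introduced by Loftin and McIntosh (\cite{LM13,LM19}), and Lema (\cite{Lem26}) gave an Anosov criterion for opers close to the Fuchsian one.

We do not determine a maximal open subset of $\QHit$ that is parameterized, and we do not claim that all holonomies in Theorem \ref{thm:A} are Anosov. Also, Theorem \ref{thm:D} leaves open whether each quasi-Hitchin representation preserves some complex Lagrangian minimal surface, unrelated by analytic continuation to those of \cite{RT24}.

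\subsection*{Outline of the paper}
Section \ref{sec:background} collects the results we quote. Theorem \ref{thm:A} is proved in Section \ref{sec:continuation}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:almost}. Section \ref{sec:opers}, which depends only on Section \ref{sec:background}, contains the proof of Theorem \ref{thm:D}.

\section{Background material}\label{sec:background}
\noindent In this section we fix the notation and recall how the holonomy map is defined.

\subsection{Anosov representations}
Let $\chi_3(S)$ be the $\SL(3,\C)$-character variety of $\Gamma$. An irreducible representation $\rho$ is a smooth point, with tangent space $H^1(\Gamma,\mathfrak{sl}(3,\C))$ of the same dimension as $\QC$. We write $|g|$ for the word length of $g\in\Gamma$, and $\sigma_1\geq\sigma_2\geq\sigma_3$ for the singular values of a matrix. By \cite{KLP18,BPS19}, $\rho$ is Borel Anosov if and only if there are $c_1,c_2>0$ with
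\begin{equation}\label{eq:anosov}
\log\frac{\sigma_1}{\sigma_2}(\rho(g))\geq c_1|g|-c_2\qquad\text{for all }g\in\Gamma .
\end{equation}
The gap $\sigma_2/\sigma_3$ is then controlled by applying this to $g^{-1}$. The condition is open.

\subsection{Structure equations}
Let $X$ and $Y$ be complex structures on $S$ and $\bar S$, with local holomorphic coordinates $z$ and $w$. The forms $dz,dw$ are a basis of the complexified cotangent bundle, and subscripts denote derivatives along the dual basis. By \cite[Section 3]{RT24}, a complex Lagrangian minimal surface with data $(X,q;Y,p)$ is determined by a complex metric $h=2H\,dz\,dw$ and the cubic form $C=q\,dz^3+p\,dw^3$, subject to the Gauss equation $(\log H)_{zw}=H-qp/H^2$. This is the integrability condition of the system
\begin{equation}\label{eq:structure}
f_{zz}=(\log H)_zf_z+\frac qHf_w,\qquad f_{zw}=Hf,\qquad f_{ww}=(\log H)_wf_w+\frac pHf_z
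\end{equation}
for a map $f:\widetilde S\to\C^3$, which we normalize by $\det(f,f_z,f_w)=H$. The map $f$ is equivariant for a representation $\rho:\Gamma\to\SL(3,\C)$, the \emph{holonomy}. It is a complex affine sphere in the sense of \cite{ES24}. In the model of $\CH^2_\tau$ as the space of transverse lines and planes in $\C^3$, the surface is the pair $(\C f,\ \C f_z+\C f_w)$. Replacing $C$ by $-C$ replaces $\rho$ by its contragredient, so the sign convention for $C$ does not matter below.

\subsection{The holonomy map}
Bers' theorem gives a quasi-Fuchsian group with equivariant uniformizations $z$ and $w$ of $\widetilde X$ and $\widetilde Y$ by the two components of its domain of discontinuity. The \emph{Bers metric} (\cite{BEE22}) is $h_0=2H_0\,dz\,dw$, with $H_0=-2/(z-w)^2$ in these coordinates. For $Y=\bar X$ it is the hyperbolic metric. If $h=e^{2u}h_0$, the Gauss equation and its linearization are
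\begin{equation}\label{eq:gauss}
\Delta_{h_0}u=e^{2u}-1-ke^{-4u},\qquad L=\Delta_{h_0}-2e^{2u}-4ke^{-4u},\qquad k:=\frac{qp}{H_0^3}.
\end{equation}
We call a solution \emph{non-degenerate} if $L$ is invertible.

\begin{theorem}[{\cite[Section 1.2 and Theorem B]{ES24}}]\label{thm:ES}
A non-degenerate solution deforms uniquely and holomorphically under small changes of the data. The holonomy of the deformed solution depends only on the class of the data in $\QC$, and defines a germ of holomorphic map $\QC\to\chi_3(S)$.
\end{theorem}

\noindent For $u=0$ on the Fuchsian locus this germ is the map $\hol$ of \cite{RT24}, and on the Hitchin locus the real solutions give the Labourie--Loftin parameterization. A path of non-degenerate solutions thus gives an analytic continuation of $\hol$. To pass from germs to maps we use the following fact (\cite[II.3.3]{God58}):
\begin{itemize}
\item[($*$)] a continuous section of a local homeomorphism over a subset of a metrizable space extends to a neighborhood of that subset.
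\end{itemize}

\subsection{Minimal Lagrangian surfaces in $\CH^2$}
Let $k_q:=|q|^2/H_0^3$. For the data $(X,tq;\bar X,-t\bar q)$ we have $k=-t^2k_q$. If $u$ is real, then after a linear change of coordinates $f$ is the horizontal lift to $\C^{2,1}$ of a minimal Lagrangian immersion $[f]:\widetilde S\to\CH^2$ with induced metric $h$, and $\rho$ takes values in $\SU(2,1)$ (\cite{LM13}). By \eqref{eq:structure}, all geodesics through a point have the same curvature $r$ there, and
\begin{equation}\label{eq:r}
r^2=\frac{t^2|q|^2}{2H^3},\qquad K_h=-1-2r^2,\qquad L=e^{2u}\big(\Delta_h-2+8r^2\big).
\end{equation}

\begin{theorem}[{\cite[Section 3]{HLL13}}]\label{thm:HLL}
Let $q\neq0$. There are $T=T(X,q)\in(0,\infty)$ and a continuous family $(u_t)_{t\in[0,T]}$ of real solutions of \eqref{eq:gauss} with $k=-t^2k_q$ and $u_0=0$, such that $L$ is negative definite for $t<T$ and has a kernel for $t=T$.
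\end{theorem}

\noindent Since $L\,\partial_tu_t\geq0$, the maximum principle shows that $u_t$ decreases with $t$. Hence $r$ increases with $t$.

\begin{lemma}\label{lm:irreducible}
The holonomy of an equivariant minimal Lagrangian immersion in $\CH^2$ is irreducible.
\end{lemma}
\begin{proof}
A reducible subgroup of $\SU(2,1)$ preserves a line $\C v$. The function $\psi=\langle f,v\rangle$ is not identically zero and satisfies $\Delta_h\psi=2\psi$. If $v$ is not isotropic, $|\psi|^2$ descends to $S$ and $\Delta_h|\psi|^2\geq4|\psi|^2$, which is impossible. If $v$ is isotropic, $\log|\psi|$ is the restriction of a Busemann function to a minimal surface, so its Laplacian is positive. Its differential descends to $S$, and this contradicts Stokes' theorem.
\end{proof}

\section{Continuation of the holonomy map}\label{sec:continuation}
\noindent In this section we solve the Gauss equation over $\Sigma$, study the differential of $\hol$, and prove Theorem \ref{thm:A}.

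\subsection{The Gauss equation in a slit plane}
The unknown is complex-valued, but its imaginary part obeys a maximum principle.

\begin{prop}\label{prop:slit}
Let $Y=\bar X$, $q\neq0$ and $\zeta\in\C\setminus(-\infty,0]$. There is a path $(u_s)_{s\in[0,1]}$ of non-degenerate solutions of \eqref{eq:gauss} with $k=s\zeta k_q$, such that $u_0=0$ and $|\Ima\,u_s|<\pi/4$.
\end{prop}
\begin{proof}
By complex conjugation we may assume $\omega:=\arg\zeta\in[0,\pi)$. Write $u_s=\phi+i\theta$ and $\Delta=\Delta_{h_0}$. Let $[0,s_*)$ be the maximal interval on which $u_0=0$ continues through non-degenerate solutions. We claim that on this interval
\begin{equation}\label{eq:strip}
0\leq\theta\leq\omega/4 .
\end{equation}
If $\omega=0$, the solutions are real by local uniqueness. Let $\omega>0$. At $s=0$ we have $\partial_su=\zeta(2-\Delta)^{-1}k_q$, whose imaginary part is positive everywhere. So both inequalities are strict for small $s>0$. Suppose that one of them becomes an equality somewhere at a first $s>0$. The imaginary part of \eqref{eq:gauss} is
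\[
\Delta\theta=e^{2\phi}\sin2\theta-|k|e^{-4\phi}\sin(\omega-4\theta).
\]
At a point where $\theta=\omega/4$ the right-hand side is positive, which is impossible at a maximum. If $\theta$ vanishes somewhere, then $\Delta\theta\leq2e^{2\phi}\theta$ and the strong maximum principle give $\theta\equiv0$. Then $k_q\equiv0$, which is false. This proves the claim.

Now let $u$ be any solution satisfying \eqref{eq:strip}, and let $c=\cos(\omega/2)>0$. The functions $1$, $e^{2u}$ and $ke^{-4u}$ have arguments in $[0,\omega]$. After multiplication by $e^{-i\omega/2}$, the real part of each is therefore at least $c$ times its modulus. This has two consequences.

First, $L$ is invertible. Indeed it has index zero, and if $L\psi=0$, then the real part of $-e^{-i\omega/2}\int\bar\psi L\psi$ is at least $c\int(|\nabla\psi|^2+2e^{2\phi}|\psi|^2)$, so $\psi=0$.

Second, $u$ is bounded a priori. The function $\psi=\Ree(e^{-i\omega/2}u)=c\phi+\theta\sin(\omega/2)$ satisfies
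\[
c\,e^{2\phi}-1-|k|e^{-4\phi}\leq\Delta\psi\leq e^{2\phi}-c .
\]
So $\phi$ is bounded below at a minimum of $\psi$, and bounded above at a maximum of $\psi$ in terms of $c$ and $\max|k|$. Since $\theta$ is bounded, so are $\psi$ and $\phi$.

If $s_*$ were finite, elliptic estimates would give a subsequential limit of $u_s$ at $s_*$. It would satisfy \eqref{eq:strip}, hence be non-degenerate, and the path would extend past $s_*$. Thus $s_*=\infty$.
\end{proof}

\subsection{Infinitesimal rigidity}
The next lemma is a complex counterpart of the stability of minimal Lagrangian surfaces (\cite{Oh90}). The use of Lie derivatives along complex vector fields comes from \cite{ES24}.

\begin{lemma}\label{lm:rigidity}
Consider a smooth path of equivariant solutions of \eqref{eq:structure}, and denote by a dot the derivative at a given time. Assume that $\Delta_h-6$ is injective on $C^\infty(S,\C)$ and that $\dot\rho$ vanishes in $H^1(\Gamma,\mathfrak{sl}(3,\C))$. Then $\dot h=\mathcal L_Vh$ and $\dot C=\mathcal L_VC$ for a complex vector field $V$ on $S$, and the derivative of the data in $\QC$ is zero.
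\end{lemma}
\begin{proof}
After composing with a path in $\SL(3,\C)$ we may assume $\dot\rho=0$. Then $\dot f$ is equivariant, so $\dot f=\phi f+df(V)$ for a function $\phi$ and a complex vector field $V$ on $S$.

Take real coordinates. For any map $f$ such that $f,f_1,f_2$ are independent, write $f_{ij}=\sum_l\Gamma^l_{ij}f_l+h_{ij}f$. For solutions of \eqref{eq:structure} this recovers $h$. It also recovers $C$, as the difference between the connection $\Gamma^l_{ij}$ and the Levi-Civita connection, with an index lowered. The function $\Theta=\det(f,f_1,f_2)^2/\det(h_{ij})$ equals $-1$ for all normalized solutions, so $\dot\Theta=0$.

The quantities $h$, $C$ and $\Theta$ are rational in the jet of $f$ and natural under diffeomorphisms. Their variations are therefore $\C$-linear in $\dot f$, and the term $df(V)$ contributes $\mathcal L_Vh$, $\mathcal L_VC$ and $V\Theta=0$. The term $\phi f$ contributes $3\phi$ to the variation of $\log\det(f,f_1,f_2)$, and $\phi_{ij}-\sum_l\Gamma^l_{ij}\phi_l$ to that of $h_{ij}$. By the middle equation in \eqref{eq:structure}, the $h$-trace of this last tensor is $2\phi_{zw}/H=\Delta_h\phi$. Hence $0=\dot\Theta/\Theta=6\phi-\Delta_h\phi$, and $\phi=0$.

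The pair $(X,q)$ is determined by the line spanned by $dz$ and by the tensor $q\,dz^3$. The action of $\mathcal L_V$ on these depends only on the function $Vz$. It thus agrees with the action of the real vector field $V'$ defined by $V'z=Vz$. So the variation of $(X,q)$ is tangent to an isotopy and vanishes in $Q_3(S)$. The same argument applies to $(Y,p)$.
\end{proof}

\subsection{The turning point}
Fix $(X,q)$ with $q\neq0$.

\begin{lemma}\label{lm:fold}
The family of Theorem \ref{thm:HLL} is the part $\nu\leq\nu_0$ of a real analytic path $(u(\nu),t(\nu))$, $\nu\in[0,\nu_0+\delta)$, of real solutions of \eqref{eq:gauss} with $k=-t(\nu)^2k_q$, and $t'(\nu_0)=0>t''(\nu_0)$. For $\mu\in\C^*$, let $\rho_{\nu,\mu}$ be the holonomy of the solution $u(\nu)$ for the data $(X,\mu t(\nu)q;\bar X,-\mu^{-1}t(\nu)\bar q)$. Then $\partial_\nu\rho_{\nu,\mu}$ is non-zero in cohomology at $\nu=\nu_0$.
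\end{lemma}
\begin{proof}
Let $G(u,t)=\Delta_{h_0}u-e^{2u}+1-t^2k_qe^{-4u}$, a real analytic map between H\"older spaces. At $(u_T,T)$ the operator $G_u=L$ is negative semi-definite, so its kernel is spanned by a function $\varphi>0$. Since $\int G_t\varphi<0$, the differential of $G$ is onto. The zero set of $G$ is thus a regular real analytic curve near $(u_T,T)$, tangent to $(\varphi,0)$. The same regularity holds for $t<T$, where $L$ is invertible, and we parameterize the curve by $L^2$ arc length. At $\nu_0$ we get $t'=0$ and $u'=\pm\varphi$, after scaling $\varphi$. Differentiating $G=0$ twice and pairing with $\varphi$ gives
\[
t''\int G_t\,\varphi+\int G_{uu}\,\varphi^3=0,\qquad G_{uu}=-4e^{2u}-16t^2k_qe^{-4u}<0 .
\]
So $t''(\nu_0)<0$.

The metric $h$ is Riemannian, so $\Delta_h-6$ is injective. If $\partial_\nu\rho_{\nu,\mu}$ vanished in cohomology at $\nu_0$, Lemma \ref{lm:rigidity} would give $\pm2\varphi h=\mathcal L_Vh$. Taking traces, $\pm2\varphi=\mathrm{div}_hV$, which contradicts $\int\varphi\,dA_h>0$.
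\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
At the point $(X,s\alpha q;\bar X,s\beta\bar q)$ we have $k=s^2\alpha\beta k_q$. For a point of $\Sigma$, the solution $u=0$ therefore continues along $s\in[0,1]$ through non-degenerate solutions with $\Ree\,e^{2u}>0$. This follows from Proposition \ref{prop:slit} if $\alpha\beta\notin(-\infty,0]$, and from Theorem \ref{thm:HLL} otherwise. By compactness of $[0,1]$ and the implicit function theorem, the solution at $s=1$ depends continuously on the point of $\Sigma$. Theorem \ref{thm:ES} then gives a continuous family of germs over $\Sigma$, and ($*$) yields a holomorphic map on a neighborhood of $\Sigma$.

Since $\Ree\,e^{2u}>0$, integration by parts shows that $\Delta_h-6=e^{-2u}(\Delta_{h_0}-6e^{2u})$ is injective. By Lemma \ref{lm:rigidity}, $d\,\hol$ is injective at each point of $\Sigma$ with irreducible holonomy. It is an isomorphism there because the dimensions agree.

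Now suppose that $\hol$ continues along the closed segment ending at $(\alpha,\beta)=(\mu T,-\mu^{-1}T)$. Then it does so for all nearby $\mu$. The representations $\rho_{\nu_0,\mu}$ depend holomorphically on $\mu$, and $\rho_{\nu_0,1}$ is irreducible by Lemma \ref{lm:irreducible}. So we may assume that $\rho_{\nu_0,\mu}$ is irreducible. For $\nu\leq\nu_0$ we have
\[
[\rho_{\nu,\mu}]=\hol\big(X,\mu t(\nu)q;\bar X,-\mu^{-1}t(\nu)\bar q\big).
\]
The derivative of the right-hand side vanishes at $\nu_0$ because $t'(\nu_0)=0$. This contradicts Lemma \ref{lm:fold}.
\end{proof}

\section{Almost $\R$-Fuchsian representations}\label{sec:almost}
\noindent In this section we prove Theorem \ref{thm:B}, and then exhibit a turning point that is almost $\R$-Fuchsian.

\subsection{Parameterization up to the turning point}
The following lemma goes back to Loftin and McIntosh (\cite{LM19}). We include a proof with our normalization.

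\begin{lemma}\label{lm:AF}
Let $[f]$ be a $\rho$-equivariant minimal Lagrangian immersion with $r_0:=\max r<1$. Then $\rho$ is Borel Anosov, $[f]$ is an embedding, and its image contains that of every $\rho$-equivariant minimal immersion of $\widetilde S$.
\end{lemma}
\begin{proof}
The sectional curvature of $\CH^2$ is at most $-1$. So for $x\in\CH^2$, the function $\psi=\cosh d(x,[f])$ satisfies $\psi''\geq(1-r_0)\psi$ along unit speed geodesics of $h$. Taking $x$ on the surface gives $d([f(y)],[f(y')])\geq\sqrt{1-r_0}\,d_h(y,y')$. Hence $[f]$ is an embedding and the orbit maps of $\rho$ are quasi-isometric. An element of $\SU(2,1)$ that moves the base point by $d$ has singular values $(e^d,1,e^{-d})$, so \eqref{eq:anosov} holds.

Strict convexity of $\psi$ also shows that the distance $D$ to the surface is smooth where it is positive. By Riccati comparison with curvature $-1$, the principal curvatures of a level set of $D$ are bounded below, in order, by $\tanh(D-a)$, $\tanh(D+a)$ and $\coth D$, where $\pm\tanh a$ are the principal curvatures at the foot point. The sum of any two of these is positive. Thus $D$ has no positive maximum on a minimal surface, and it vanishes on every equivariant one.
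\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Z$ be the union of the Hitchin locus and $\mathcal A$. Since $r$ increases with $t$, the set $\mathcal A$ is a fiberwise star-shaped open subset of a copy of $Q_3(S)$. So $Z$ is connected, and $\hol(Z)\subset\QHit$ by Lemma \ref{lm:AF}. By Theorem \ref{thm:A} and Lemma \ref{lm:irreducible}, $\hol$ is a local biholomorphism along $Z$.

It embeds the Hitchin locus by \cite{Lab07,Lof01}. Irreducible representations into $\SU(2,1)$ with the same character are conjugate in $\mathrm U(2,1)$, so $\hol$ is injective on $\mathcal A$ by Lemma \ref{lm:AF}. By invariance of domain, it embeds $\mathcal A$ as an open subset of the manifold of irreducible $\SU(2,1)$-characters.

Characters in the first image satisfy the closed condition $\chi=\bar\chi$, and those in the second satisfy the closed condition $\chi(g^{-1})=\overline{\chi(g)}$. A character in either image that satisfies both is equal to its contragredient. Then $q=-q$, and the character is Fuchsian. The two images are therefore closed in their union and meet only along the Fuchsian locus, so $\hol|_Z$ is a topological embedding. By ($*$), its inverse extends to a section of $\hol$ over a connected open neighborhood of $\hol(Z)$ in $\QHit$. The image of this section is the required open set.
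\end{proof}

\subsection{A turning point on the Bolza surface}
Let $X_0$ be the genus two curve $y^2=x^5-x$, and let $q_0=dx^3/y^2$. The six zeros of $q_0$ are the branch points of $x$. In the flat metric $|q_0|^{2/3}$, the surface $X_0$ is the double cover of a regular octahedron branched over the vertices, and it consists of $16$ equilateral triangles. The proof below uses the classical level set method (see \cite{Ban80}).

\begin{prop}\label{prop:bolza}
For $(X_0,q_0)$, all the solutions $u_t$, $t\in[0,T]$, of Theorem \ref{thm:HLL} satisfy $\max r<1$.
\end{prop}
\begin{proof}
Since $r=0$ at $t=0$, it suffices to rule out $\max r=1$. Assume that this happens for some $t$.

Every symmetry of the octahedron lifts to $X_0$ and preserves $h_0$ and $|q_0|$. By uniqueness of the continuation, $u_t$ is invariant under all such lifts. Hence $v=\log r^2$ unfolds to a function on the plane that is invariant under all symmetries of the tiling by equilateral triangles. It descends to the hexagonal flat torus $\mathbb T$ made of two triangles, which we scale to have area $1$. The function $v$ is smooth away from the vertex, tends to $-\infty$ there, and has maximum $0$.

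By \eqref{eq:r}, $h$ is $\kappa e^{-v/3}$ times the flat metric for a constant $\kappa>0$, and $\Delta_hv=6K_h$ away from the vertex. Put $\Phi(v)=e^{-v/3}+2e^{2v/3}$. In the flat metric,
\[
-\Delta v=6\kappa\,\Phi(v),\qquad \kappa\int_{\mathbb T}\Phi(v)=\frac\pi2 ,
\]
where the second identity is the Gauss--Bonnet formula on $X_0$ divided by $8$. The function $\Phi$ is convex, with $\Phi(0)=3$ and $\min\Phi=3\cdot2^{-1/3}$. In particular $3\kappa\leq2^{1/3}\pi/2$.

For $\lambda<0$, let $U_\lambda=\{v>\lambda\}$ and let $A(\lambda)\in(0,1)$ be its area. If $\Phi(\lambda)\leq3$, then $\Phi(v)\leq3$ on $U_\lambda$. If $\Phi(\lambda)>3$, then $\Phi(v)\leq\Phi(\lambda)$ on $U_\lambda$ and $\Phi(v)\geq\Phi(\lambda)$ outside, so the mean of $\Phi(v)$ on $U_\lambda$ is at most its mean on $\mathbb T$. In both cases, for a regular value $\lambda$,
\begin{equation}\label{eq:flux}
\int_{\partial U_\lambda}|\nabla v|=6\kappa\int_{U_\lambda}\Phi(v)\leq3\cdot2^{1/3}\pi A\leq4\pi A .
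\end{equation}

The length $\ell$ of $\partial U_\lambda$ satisfies $\ell^2\geq4\pi A(1-A)$. Indeed, if all boundary curves are contractible, then $U_\lambda$ or its complement lies in the discs they bound, and $\ell^2\geq4\pi\min(A,1-A)$. Otherwise at least two of them are not contractible, and $\ell^2\geq8/\sqrt3>\pi$. The coarea formula, the Cauchy--Schwarz inequality and \eqref{eq:flux} now give, for almost every $\lambda$,
\[
-A'(\lambda)\geq\int_{\partial U_\lambda}\frac1{|\nabla v|}\geq\frac{\ell^2}{4\pi A}\geq1-A(\lambda).
\]
Integrating the monotone function $\log(1-A)$ up to $0$ yields $1-A(\lambda)\leq e^\lambda$. In other words, $\{e^v\leq x\}$ has area at most $x$ for all $x\in(0,1)$. Therefore
\[
\int_{\mathbb T}e^{2v/3}\geq\int_0^1x^{2/3}dx=\frac35,\qquad\int_{\mathbb T}e^{-v/3}\leq\int_0^1x^{-1/3}dx=\frac32 .
\]
On the other hand, $L$ is negative semi-definite. Testing it on the constant function and using \eqref{eq:r} gives $\int(8r^2-2)\,dA_h\leq0$, that is, $4\int_{\mathbb T}e^{2v/3}\leq\int_{\mathbb T}e^{-v/3}$. So $12/5\leq3/2$, a contradiction.
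\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $(X,q)$ be the pull-back of $(X_0,q_0)$ under a covering $S\to X_0$. The top eigenfunction of $L$ is positive, so it pulls back to the top eigenfunction on $S$. Hence the family of Theorem \ref{thm:HLL} for $(X,q)$ is the pull-back of that for $(X_0,q_0)$, with the same $T$.

By Proposition \ref{prop:bolza}, after decreasing $\delta$ the whole path $\rho_{\nu,1}$ of Lemma \ref{lm:fold} is almost $\R$-Fuchsian. By Lemmas \ref{lm:AF} and \ref{lm:irreducible}, it lies in the irreducible locus of $\QHit$. Near $\nu_0$, the map $\nu\mapsto[\rho_{\nu,1}]$ is injective, while $t(\nu)$ has a strict maximum. This gives distinct representations with the same data.

The bi-complex structure is given by the endomorphism $\mathbf P$ equal to $+1$ and $-1$ on the tangent spaces of the two factors of $\QC$. Near the Fuchsian locus, differentiating the data $(\mu t(\nu)q,-\mu^{-1}t(\nu)\bar q)$ at $\mu=1$ gives
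\[
t'(\nu)\,\mathbf P\big(\partial_\mu[\rho_{\nu,\mu}]\big)=t(\nu)\,\partial_\nu[\rho_{\nu,\mu}] .
\]
If $\mathbf P$ extended holomorphically, both sides would be real analytic along the whole path, and the identity would hold for all $\nu$. At $\nu_0$ the left-hand side vanishes and the right-hand side does not, by Lemma \ref{lm:fold}.
\end{proof}

\section{Opers and quasi-Hitchin representations}\label{sec:opers}
\noindent In this section we fix $X\in\Teich(S)$, construct Anosov opers on $X$ that lie over the boundary of the Bers slice, and prove Theorem \ref{thm:D}.

\subsection{Surfaces with one vanishing cubic differential}
Let $\mathcal P(X)$ be the affine space of projective structures on $X$. Given $P\in\mathcal P(X)$ and a holomorphic cubic differential $q$, the equation $F'''=qF$ in the charts of $P$ is a well-defined equation for a vector field $F$. This is an \emph{oper}. Its monodromy $\Mon(P,q)\in\chi_3(S)$ depends holomorphically on $(P,q)$. In the charts of another structure $P_0$, with $P=P_0+\phi$, the equation reads
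\begin{equation}\label{eq:oper}
F'''+2\phi F'+\phi'F=qF .
\end{equation}
For $q=0$ the monodromy is the holonomy of $P$ composed with the irreducible representation $\iota:\PSL(2,\C)\to\SL(3,\C)$.

Let $P(X,Y)$ be the projective structure induced on $X$ by the quasi-Fuchsian group of $(X,Y)$. The Bers embedding $Y\mapsto P(X,Y)$ is a biholomorphism from $\Teich(\bar S)$ onto an open set $B_X\subset\mathcal P(X)$. The next lemma is a case of \cite[Theorem D]{ES25}.

\begin{lemma}\label{lm:oper}
The solution $u=0$ for the data $(X,q;Y,0)$ has holonomy $\Mon(P(X,Y),q)$.
\end{lemma}
\begin{proof}
Use the coordinates $z,w$ of Bers' theorem, so that $H=-2/(z-w)^2$. Let $F:\widetilde X\to\C^3$ be a basis of solutions of $F'''=qF$. It satisfies $F(gz)=g'(z)\rho(g)F(z)$, where $\rho$ is the monodromy. Then
\[
f=F'(z)-\frac2{z-w}F(z)
\]
is $\rho$-equivariant, because $2g'(z)/(gz-gw)=2/(z-w)+g''(z)/g'(z)$ for every M\"obius map $g$. Differentiation gives $f_w=HF$, $f_{zw}=Hf$, $f_{ww}=\frac2{z-w}f_w$ and $f_{zz}=F'''-\frac2{z-w}f_z$. These are the equations \eqref{eq:structure} with $p=0$.
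\end{proof}

\subsection{Opening a cusp}
Let $\gamma\in\Gamma$ be represented by an essential simple closed curve. By \cite{Mas70,Abi75}, there is a discrete, faithful and geometrically finite representation $\eta_0:\Gamma\to\PSL(2,\C)$ with the following two properties. Its parabolic elements are the conjugates of the non-trivial powers of $\gamma$, and its domain of discontinuity has an invariant simply connected component $\Omega$ with $\Omega/\Gamma=X$. Let $P_0$ be the resulting projective structure on $X$, so that $P_0\notin B_X$. Let $\Lambda_0$ be the limit set, and normalize $\eta_0(\gamma)(z)=z+1$. Put $\rho_0=\iota\circ\eta_0$. Then $\rho_0(\gamma)=\exp N$, with $N^3=0\neq N^2$.

For $(a,b)\in\C^2$, let $y_{a,b}$ be the solution of
\[
y'''=ay'+by,\qquad y(0)=y'(0)=0,\quad y''(0)=1 .
\]
Let $\mathcal C$ be the set of $(a,b)$ such that the roots of $\lambda^3-a\lambda-b$ have pairwise distinct real parts and $y_{a,b}(x)\neq0$ for all $x\in\R\setminus\{0\}$.

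\begin{lemma}\label{lm:cone}
The set $\mathcal C$ is open and contains $(1-\theta,i\theta)$ for all $\theta\in[0,1]$. Uniformly on compact subsets of $\mathcal C$,
\begin{equation}\label{eq:logder}
\big|y_{a,b}^{(j)}(x)\big|\leq\mathrm{const}\cdot\big(1+|x|^{-1}\big)^j\,\big|y_{a,b}(x)\big|\qquad(j=1,2,\ x\in\R\setminus\{0\}).
\end{equation}
\end{lemma}
\begin{proof}
We have $y_{a,b}(x)\sim x^2/2$ near $0$. Moreover $y_{a,b}(x)=\sum_je^{\lambda_jx}/\prod_{l\neq j}(\lambda_j-\lambda_l)$, and a single term dominates as $x\to\pm\infty$. Both asymptotics are locally uniform in $(a,b)$ and can be differentiated. This gives openness and \eqref{eq:logder}.

For $(a,b)=(1-\theta,i\theta)$, the substitution $\lambda=i\xi$ gives the real cubic $\xi^3+(1-\theta)\xi+\theta$, which has one real root and two non-real roots. So the $\lambda_j$ are $-2im$ and $\pm l+im$, with $m\in\R$ and $l>0$. Then
\[
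(l^2+9m^2)\,e^{-imx}\,y_{a,b}(x)=\cosh lx-e^{-3imx}-\frac{3im}l\sinh lx .
\]
The real part of the right-hand side is $\cosh lx-\cos3mx$, which is positive for $x\neq0$.
\end{proof}

Fix a compact set $\mathcal K\subset\mathcal C$. For $\rho$ close to $\rho_0$, write $\rho(\gamma)=\exp A$ with $A$ close to $N$. We call $\rho$ \emph{admissible} if the characteristic polynomial of $A$ is $\lambda^3-\varepsilon^2a\lambda-\varepsilon^3b$ for some $\varepsilon>0$ and $(a,b)\in\mathcal K$.

The next proposition is in the spirit of McMullen's strong convergence criterion (\cite{McM99}) and of Weisman's peripheral stability (\cite{Wei22}). We give a direct proof, whose third step is the avalanche principle of Goldstein and Schlag (\cite{GS01}).

\begin{prop}\label{prop:cusp}
Every admissible $\rho$ sufficiently close to $\rho_0$ is Borel Anosov. If moreover $\rho=\iota\circ\eta$, then $\eta$ is quasi-Fuchsian, and its limit set lies in any prescribed neighborhood of $\Lambda_0$ once $\rho$ is close enough to $\rho_0$.
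\end{prop}
\begin{proof}
\emph{Step 1: convergence on the cusp.} Let $\rho\to\rho_0$ through admissible representations. Then $\varepsilon\to0$, since $0\notin\mathcal K$. Put $y(x)=\varepsilon^{-2}y_{a,b}(\varepsilon x)$. By the Cayley--Hamilton theorem,
\[
\exp(xA)=y(x)A^2+y'(x)A+\big(y''(x)-\varepsilon^2a\,y(x)\big)\mathrm{Id}.
\]
So \eqref{eq:logder} gives $\rho(\gamma^j)=y(j)\big(A^2+O(\varepsilon+|j|^{-1})\big)$ for $j\in\Z\setminus\{0\}$. Similarly $\rho_0(\gamma^j)=\frac{j^2}2\big(N^2+O(|j|^{-1})\big)$. For bounded $j$ we simply have $\rho(\gamma^j)\to\rho_0(\gamma^j)$. Hence $[\rho(\gamma^j)]\to[\rho_0(\gamma^j)]$ in the compact space $\mathbb P(\mathrm{End}\,\C^3)$, uniformly in $j$. It follows that, for every finite set $\mathcal F\subset\Gamma$,
\begin{equation}\label{eq:uniform}
[\rho(g)]\to[\rho_0(g)]\quad\text{uniformly for }g\in\mathcal F\langle\gamma\rangle\mathcal F .
\end{equation}

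\emph{Step 2: cutting geodesics.} Let $\Gamma$ act on $\mathbb H^3$ through $\eta_0$. By geometric finiteness, there is an invariant family of open horoballs with disjoint closures, centered at the parabolic points, whose complement $\mathcal H$ in the convex hull of $\Lambda_0$ is cocompact. Choose $o\in\mathcal H$, and $D$ such that every point of $\mathcal H$ is within $D$ of $\Gamma o$. Choose the Hermitian norm on $\C^3$ invariant under the image by $\iota$ of the stabilizer of $o$. Then $\rho_0(g)$ has singular values $(e^d,1,e^{-d})$, with $d=d(o,go)$.

Fix a large $R$, and let $g\in\Gamma$. On the segment $[o,go]$, put $x_0=o$, and let $x_i$ be the first point of $\mathcal H$ at distance at least $R$ beyond $x_{i-1}$. Stop at $x_n$ when $d(x_n,go)<R$. Choose $g_1,\dots,g_n\in\Gamma$ with $d(g_1\cdots g_io,x_i)\leq D$ for all $i$. Then $g=g_1\cdots g_ng'$, with $g'$ in a finite set depending only on $R$.

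Each $[x_{i-1},x_i]$ either has length $R$, or consists of a segment of length at most $R$ followed by a single passage through a horoball. The stabilizer of a horoball is conjugate to $\langle\gamma\rangle$, and acts cocompactly on the part of its boundary that lies in $\mathcal H$. So there is a finite set $\mathcal F$, depending only on $R$, such that all the $g_i$ lie in $\mathcal F\langle\gamma\rangle\mathcal F$. Since the $x_i$ are aligned,
\[
d(o,g_io)\geq R-2D,\qquad d(o,g_ig_{i+1}o)\geq d(o,g_io)+d(o,g_{i+1}o)-6D .
\]
Put $c=e^{-6D}/2$ and $\kappa=2e^{2D-R}$, and take $R$ so large that $\kappa\leq c^2/8$. By \eqref{eq:uniform}, for every admissible $\rho$ close enough to $\rho_0$, independently of $g$, the matrices $M_i=\rho(g_i)$ satisfy
\begin{equation}\label{eq:avalanche}
\sigma_2(M_i)\leq\kappa\,\sigma_1(M_i),\qquad\|M_iM_{i+1}\|\geq c\,\|M_i\|\,\|M_{i+1}\| .
\end{equation}
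Indeed, both conditions concern uniformly continuous functions of the projective classes, and $\rho_0$ satisfies them with a factor $2$ to spare.

\emph{Step 3: the singular value gap.} Write $M_i/\|M_i\|=u_iv_i^*+R_i$, where $u_i,v_i$ are the top singular unit vectors, $\|R_i\|\leq\kappa$, and the image of $R_i$ is orthogonal to $u_i$. By \eqref{eq:avalanche}, $|v_i^*u_{i+1}|\geq c-2\kappa$. Let $\xi$ be a unit vector whose line makes an angle at most $c/4$ with $[u_{i+1}]$. Then $|v_i^*\xi|\geq c/2$. So $|M_i\xi|\geq\frac c2\|M_i\|$, and $[M_i\xi]$ makes an angle at most $2\kappa/c\leq c/4$ with $[u_i]$.

Let $M=M_1\cdots M_n$. By descending induction, $|Mv_n|\geq\prod_i\frac c2\sigma_1(M_i)$, and $[Mv_n]$ is within $2\kappa/c$ of $[u_1]$. The product $\sigma_1\sigma_2$ is the norm on $\wedge^2\C^3$, so it is submultiplicative. Therefore
\begin{equation}\label{eq:gap}
\frac{\sigma_1(M)}{\sigma_2(M)}\geq\frac{|Mv_n|}{\sigma_2(M)}\geq\frac{|Mv_n|^2}{\sigma_1(M)\sigma_2(M)}\geq\prod_{i=1}^n\frac{c^2}4\,\frac{\sigma_1(M_i)}{\sigma_2(M_i)} .
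\end{equation}
Every factor on the right is at least $2$. Now fix $\rho$. The eigenvalues of $\rho(\gamma)$ have distinct moduli, so an inequality of the form \eqref{eq:anosov} holds on $\mathcal F\langle\gamma\rangle\mathcal F$. Combining these two facts, the logarithm of the $i$-th factor is at least $c_3|g_i|$, for some $c_3>0$ depending only on $\rho$ and $R$. Summing over $i$ proves \eqref{eq:anosov} on $\Gamma$.

\emph{Step 4: limit sets.} If $\rho=\iota\circ\eta$, then \eqref{eq:anosov} says that the orbit maps of $\eta$ are quasi-isometric, so $\eta$ is quasi-Fuchsian. Identify $\CP^1$ with the invariant conic in $\CP^2$, and let $U(M)$ be the top left singular direction of $M$. The limit set of $\eta$ is the set of accumulation points of $U(M)$ as $|g|\to\infty$.

The sine of the angle between $U(M)$ and $[Mv_n]$ is at most $\sigma_2(M)/|Mv_n|$, which tends to zero by \eqref{eq:gap}. The line $[Mv_n]$ is within $2\kappa/c$ of $U(\rho(g_1))$. Since $d(o,g_1o)\geq R-2D$, the point $U(\rho_0(g_1))$ is as close as we like to $\Lambda_0$ when $R$ is large, and then $2\kappa/c$ is small too. With $R$ fixed in this way, \eqref{eq:uniform} shows that $U(\rho(g_1))$ is uniformly close to $U(\rho_0(g_1))$ when $\rho$ is close to $\rho_0$.
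\end{proof}

\subsection{Eisenstein series}
We now realize admissible representations by opers. We identify $\Gamma$ with $\eta_0(\Gamma)$, and fix a path $\mathsf c$ in $\Omega$ from a point $z_0$ to $z_0+1$.

\begin{lemma}\label{lm:eisenstein}
For $j=2,3$, the series $E_j(z)=\sum_{g\in\langle\gamma\rangle\backslash\Gamma}g'(z)^j$ defines a holomorphic differential of degree $j$ on $X$, and $\int_{\mathsf c}E_j\,dz=1$.
\end{lemma}
\begin{proof}
Since $\infty$ is a bounded parabolic point, $\Lambda_0\cap\C$ lies in a horizontal strip. The domain $\Omega$ contains neither complementary half-plane, for otherwise $\gamma$ would have arbitrarily short representatives on the closed hyperbolic surface $X$. So $\Omega$ lies in the strip.

If $B\subset\Omega$ is a disc disjoint from its translates, the sets $gB$, $g\in\langle\gamma\rangle\backslash\Gamma$, embed disjointly in $\Omega/\Z$, which has finite Euclidean area. Hence $\sum\int_B|g'|^2<\infty$. Both series therefore converge absolutely and locally uniformly, and they are automorphic by the chain rule.

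The trivial coset contributes $1$ to the integral. The stabilizer of $\infty$ is $\langle\gamma\rangle$, so $\langle\gamma\rangle$ acts freely on the right on the other cosets. The orbit of such a coset $g$ contributes the integral of $g'(z)^j$ along the bi-infinite path $\bigcup_{n\in\Z}(\mathsf c+n)$. This integral is zero, because $g'(z)^j$ is a multiple of $(z-g^{-1}(\infty))^{-2j}$, which has a primitive vanishing at $\infty$.
\end{proof}

For $s,t\in\C$, let $P_s=P_0-\frac s2E_2$. By \eqref{eq:oper}, the oper $(P_s,tE_3)$ is the equation
\[
F'''=sE_2F'+\Big(\frac s2E_2'+tE_3\Big)F\qquad\text{on }\Omega .
\]
Fixing the initial conditions at $z_0$, we obtain a holomorphic family of monodromy representations $\rho_{s,t}$ with $\rho_{0,0}=\rho_0$.

\begin{lemma}\label{lm:periods}
The characteristic polynomial of $\log\rho_{s,t}(\gamma)$ is $\lambda^3-a(s,t)\lambda-b(s,t)$, where $(a(s,t),b(s,t))=(s,t)+O(|s|^2+|t|^2)$.
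\end{lemma}
\begin{proof}
Let $e_{ij}$ be the elementary matrices. The equation is equivalent to the first order system with matrix $N_0+\Xi(z)$, where
\[
N_0=e_{12}+e_{23},\qquad\Xi=sE_2\,e_{32}+\Big(\frac s2E_2'+tE_3\Big)e_{31}.
\]
Its transport $M$ along $\mathsf c$ has the same eigenvalues as $\rho_{s,t}(\gamma)$. So $a=\frac12\tr(\log M)^2$ and $b=\frac13\tr(\log M)^3$. At $s=t=0$ we have $M=e^{N_0}$, and the first variation is
\[
M^{-1}\dot M=\int_{\mathsf c}e^{-(z-z_0)N_0}\,\Xi(z)\,e^{(z-z_0)N_0}\,dz .
\]
The linear parts of $a$ and $b$ are $\tr(N_0M^{-1}\dot M)$ and $\tr(N_0^2M^{-1}\dot M)$. By Lemma \ref{lm:eisenstein} and the periodicity of $E_2$, these are
\[
\int_{\mathsf c}sE_2\,dz=s\qquad\text{and}\qquad\int_{\mathsf c}\Big(\frac s2E_2'+tE_3\Big)dz=t .\qedhere
\]
\end{proof}

\subsection{Leaving the Bers slice}

\begin{prop}\label{prop:path}
For all sufficiently small $\varepsilon>0$:
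\begin{enumerate}
\item the monodromy of $\big(P_{\varepsilon^2(1-\theta)},\,i\varepsilon^3\theta E_3\big)$ is Borel Anosov for every $\theta\in[0,1]$;
\item $P_{\varepsilon^2}$ belongs to $B_X$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lm:cone}, we can choose for $\mathcal K$ a compact neighborhood in $\mathcal C$ of the segment $\{(1-\theta,i\theta)\}$. For $(s,t)=(\varepsilon^2(1-\theta),i\varepsilon^3\theta)$, Lemma \ref{lm:periods} gives
\[
\big(\varepsilon^{-2}a(s,t),\,\varepsilon^{-3}b(s,t)\big)=(1-\theta,i\theta)+O(\varepsilon)
\]
uniformly in $\theta$. So $\rho_{s,t}$ is admissible for small $\varepsilon$, and (1) follows from Proposition \ref{prop:cusp}.

For (2), let $s=\varepsilon^2$. Choose developing maps $d_s:\Omega\to\CP^1$ for $P_s$ that converge locally uniformly to the inclusion as $s\to0$. Their holonomies $\eta_s$ converge to $\eta_0$, and $\iota\circ\eta_s$ is admissible because it is conjugate to $\rho_{s,0}$. Let $Z\subset\Omega$ be a compact set whose translates cover $\Omega$. By Proposition \ref{prop:cusp}, for small $s$ the group $\eta_s(\Gamma)$ is quasi-Fuchsian and its limit set is disjoint from $d_s(Z)$. By equivariance, $d_s$ maps all of $\Omega$ into one component $\Omega_s$ of the domain of discontinuity. It induces a holomorphic covering $X\to\Omega_s/\eta_s(\Gamma)$ that is an isomorphism on fundamental groups, hence a biholomorphism. Thus $P_s\in B_X$.
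\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix a small $\varepsilon>0$. Join the Fuchsian oper $(P(X,\bar X),0)$ to $(P_{\varepsilon^2},0)$ inside $B_X\times\{0\}$, and then follow the path of Proposition \ref{prop:path}(1) to $(P_0,i\varepsilon^3E_3)$. The monodromy is Borel Anosov along the whole path, so we obtain a path in $\QHit$.

By Proposition \ref{prop:path}(2), applied to all smaller values of $\varepsilon$, the projective structure stays in $B_X$ except at the endpoint. So before the endpoint it equals $P(X,Y_\theta)$, and Lemma \ref{lm:oper} provides the surfaces. Their cubic differentials converge to $i\varepsilon^3E_3$. Since $P(X,Y_\theta)\to P_0\notin B_X$, the points $Y_\theta$ leave every compact set. This proves the last assertion.

Now suppose that a holomorphic map $\Psi_1:\QHit\to\Teich(S)$ extends the Labourie--Loftin map. Then $\Psi_2(\rho):=\overline{\Psi_1(\bar\rho)}$ is a holomorphic map $\QHit\to\Teich(\bar S)$. The identity
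\[
\Psi_2\big(\hol(X',q;Y,p)\big)=Y
\]
holds on the Hitchin locus, which is totally real of maximal dimension. So it holds in a neighborhood of the Fuchsian locus.

Let $W$ be the connected component of the open set $\Mon^{-1}(\QHit)$ that contains the Fuchsian oper on $X$. By Lemma \ref{lm:oper}, the identity between holomorphic maps to $\mathcal P(X)$
\[
P\big(X,\Psi_2(\Mon(P,q))\big)=P
\]
holds near that oper, and therefore on all of $W$. In particular $P\in B_X$ for every $(P,q)\in W$. But we have just shown that $(P_0,i\varepsilon^3E_3)\in W$, and $P_0\notin B_X$. So $\Psi_1$ does not exist. A holomorphic extension of $\hol^{-1}$, composed with the projection $\QC\to\Teich(S)$, would be such a map $\Psi_1$, and hence does not exist either.
\end{proof}

\end{document}
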